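# A short proof of the Abe–Crooks theorem on Hessenberg varieties for the minimal nilpotent orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Crooks determined the ordinary and equivariant cohomology rings and the GKM graphs of the Hessenberg varieties for the minimal nilpotent orbit. In type A they also found the Poincaré polynomials and irreducible components. We give a short proof of all these results from textbook facts. Both cohomology rings come from one exact sequence, and the components come from one equivalence between the Bruhat order and the product order on boxes.

## 1. The theorem

Let $G$ be a connected, simply connected, simple complex algebraic group with Lie algebra $\mathfrak g$. Fix opposite Borel subgroups $B,B_-$, the torus $T=B\cap B_-$, the Weyl group $W$, the highest root $\theta$, and a nonzero $e_\theta\in\mathfrak g_\theta$. Let $H\subseteq\mathfrak g$ be a $\mathfrak b$-stable subspace containing $\mathfrak b$. Put
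$$X=\{gB\in G/B:\operatorname{Ad}(g^{-1})e_\theta\in H\},\qquad I=\{w\in W:\mathfrak g_{w^{-1}\theta}\subseteq H\}.$$
Root spaces are lines, so $w\notin I$ means $\mathfrak g_{w^{-1}\theta}\cap H=0$. For $w\in W$ write
$$x_w=wB,\qquad C_w=Bx_w,\qquad X_w=\overline{C_w},\qquad Y_w=\overline{B_-x_w}.$$

Cohomology has rational coefficients. Throughout, **$K$ is either $T$ or the trivial group**, so $\mathrm H_K^*$ is either equivariant or ordinary cohomology. Let $R=\mathrm H_K^*(\mathrm{pt})$, and let $\sigma_w\in \mathrm H_K^{2\ell(w)}(G/B)$ be the class of $Y_w$.

As in [AC], a projective $T$-variety is *GKM* (after [GKM]) if:

- it has finitely many fixed points and finitely many one-dimensional orbits;
- the closure of each one-dimensional orbit is a $\mathbb P^1$ on which $T$ acts through a nonzero character;
- the spectral sequence of its Borel fibration collapses at $E_2$.

Its *GKM graph* has the fixed points as vertices and the one-dimensional orbits as edges, labelled by these characters up to sign.

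For $G=SL_n$, $n\ge2$, take $B$ upper triangular and $T$ diagonal, and put $[n]=\{1,\dots,n\}$. Then $H$ consists of the traceless matrices supported on a *stair shape*
$$S=\{(i,j)\in[n]^2:i\le h(j)\},$$
where $h:[n]\to[n]$ is weakly increasing and $h(j)\ge j$. Set $h(0)=\bar h(0)=0$ and
$$\bar h(j)=\begin{cases}j-1&\text{if }h(j-1)=j-1\text{ and }h(j)=j,\\ h(j)&\text{otherwise.}\end{cases}$$
The *modified stair shape* is $\bar S=\{(i,j)\in[n]^2:i\le\bar h(j)\}$. Its *corners* are the boxes $(\bar h(j),j)$ with $\bar h(j-1)<\bar h(j)$.

For an off-diagonal box $d=(i,j)$, let $w_d$ be the permutation with $1$ in position $i$, with $n$ in position $j$, and with the other letters in decreasing order. Finally, let $[m]_q=1+q+\dots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$, so that $[0]_q=0$ and $[0]_q!=1$.

**Theorem** (Abe–Crooks [AC]).

**(A)** *The restriction map $\mathrm H_K^*(G/B)\to \mathrm H_K^*(X)$ is surjective, and its kernel is the free $R$-module on the $\sigma_w$ with $w\notin I$. Hence, as graded $R$-algebras,*
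$$\mathrm H_K^*(X)\cong \mathrm H_K^*(G/B)\Big/\bigoplus_{w\notin I}R\,\sigma_w .$$

**(B)** *$X$ is a GKM variety. Its graph is the full subgraph of the GKM graph of $G/B$ on the vertex set $I$.*

**(C)** *For $G=SL_n$, the Poincaré polynomial of $X$, written in $q=t^2$, is*
$$[n-2]_q!\,\sum_{j=1}^n q^{\,n-j}\,[h(j)-1]_q .$$

**(D)** *For $G=SL_n$, the map $d\mapsto X_{w_d}$ is a bijection from the corners of $\bar S$ to the irreducible components of $X$. Here $w_{(i,j)}$ is the longest permutation $w$ with $w(i)=1$ and $w(j)=n$.*

These are all the main results listed in the introduction of [AC]. The sum in (C) equals $\sum_j\sum_{k=2}^{h(j)}t^{2(k-2+n-j)}$, which is the polynomial $q_H(t)$ of that paper.

## 2. Earlier proofs, and what is new

The theorem is known and the tools are classical. The contribution is a shorter proof, which uses no previous result about Hessenberg varieties.

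**Cohomology.** The proof in [AC] has separate steps for surjectivity, for the ideal property and for the kernel, first in ordinary and then in equivariant cohomology. It uses Borel–Moore homology, a connectedness theorem of Precup, an induction on degree, the support of Schubert structure constants, localization, and two rank counts. The recent paper [G+] takes the ordinary statement as input and finds minimal generators for the kernel in type A.

The shortest earlier route I know is the standard dual-basis argument for Schubert varieties and their unions; see [RWY] and [AGR], where the ordinary statement is treated as well known. It has four steps:

1. Build a homology basis by exact sequences, cell by cell.
2. Use transversality to pair this basis with the $\sigma_w$.
3. Dualize to obtain a cohomology basis.
4. Lift to equivariant cohomology, for instance by Leray–Hirsch.

Our Proposition 1 uses only the exact sequence and the transversality. The point is that the Thom class of the last cell is already the restriction of $\sigma_w$. No homology basis, pairing or lifting is needed, and the Schubert basis theorem for $G/B$ is proved along the way. The technique of building module generators from Thom classes of strata is due to others, notably Atiyah–Bott [AB] and Harada–Henriques–Holm [HHH].

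**Components.** Tymoczko [T, §2] first found the components in type A, using the permutations $w_d$. Her proof uses a three-stage sequence of column moves with exceptional configurations, a containment lemma, and a separate argument for discarding diagonal boxes. The proof in [AC] imports results on Bruhat order in type ADE and then treats simple and negative roots by cases. Escobar, Precup and Shareshian [EPS] generalize Tymoczko's key lemma using the Bernstein–Gelfand–Gelfand theorem on Demazure modules.

Our Lemma 2 is the combinatorial form of Tymoczko's key lemma. We prove it in one paragraph, without induction or column moves. We then observe that $\bar S$ is the order ideal generated by the off-diagonal boxes of $S$. This replaces the case analysis of [AC].

**The other two parts.** For (B) we read the orbits off the cells, which avoids the root-string computation in [AC]. This description of the orbits is classical [C], and [AC] remark that Carrell's work gives another proof. For (C) we delete $n$ before deleting $1$, which merges the two cases of the count in [AC].

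## 3. The textbook facts used

**(F1) Bruhat decomposition** ([Sp, Ch. 8], [AF]). We have $G/B=\bigsqcup_w C_w$ and $X_w=\bigsqcup_{v\le w}C_v$. Also $x_v\in Y_w$ if and only if $v\ge w$. As a $T$-variety,
$$C_w\cong\bigoplus_{\alpha>0,\ w^{-1}\alpha<0}\mathfrak g_\alpha ,$$
a representation of dimension $\ell(w)$ with origin $x_w$. The closure of the $\alpha$-axis is the orbit of $x_w$ under the $SL_2$ of the root $\alpha$. It is a $\mathbb P^1$ of weight $\alpha$, whose point at infinity is $x_{s_\alpha w}$.

The variety $Y_w$ is smooth at $x_w$, and its tangent space there is complementary to that of $C_w$. Indeed, the two spaces are spanned by the negative and the positive weight spaces of $T_{x_w}(G/B)$, respectively.

**(F2) The class of a subvariety** ([F, App. B], [AF, §2.3 and App. A]). By construction, $\sigma_w$ is the image of a class
$$\eta_w\in \mathrm H_K^{2\ell(w)}(G/B,\ G/B\setminus Y_w)$$
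which, along the smooth locus of $Y_w$, is the Thom class of the normal bundle. In particular it restricts to the Thom class of a transversal slice.

**(F3) The Thom isomorphism for an open cell.** Let $Z\subseteq G/B$ be a closed $T$-stable subvariety. Let $C\subseteq Z$ be a Zariski-open $T$-stable subset isomorphic to a representation. Then the restriction maps
$$\mathrm H_K^*(Z,Z\setminus C)\longleftarrow \mathrm H_K^*(Z,Z\setminus\{0\})\longrightarrow \mathrm H_K^*(C,C\setminus\{0\})$$
are isomorphisms, and the last module is free of rank one over $R$ on the Thom class.

(The right map is excision. For the left map, the pair $(Z,Z\setminus C)$ is triangulable, so we may collapse $Z\setminus C$. This gives the sphere $C\cup\{\infty\}$, in which the complement of $0$ contracts to $\infty$. For $K=T$, argue in the same way on the algebraic approximations to the Borel construction, where $C$ becomes a vector bundle and the sphere becomes its Thom space.)

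**(F4) Ehresmann's description of the Bruhat order** ([BB, §2.6]). Compare two $p$-subsets of $[n]$ by listing each in increasing order and comparing entry by entry. Put $v[p]=\{v(1),\dots,v(p)\}$. Then permutations $v,w$ satisfy $v\le w$ if and only if $v[p]\le w[p]$ for all $p$.

## 4. Proof of the theorem

An *ideal* of a poset means a downward closed subset. For an ideal $J\subseteq W$ put $Z_J=\bigsqcup_{w\in J}C_w$. By (F1), these are exactly the closed unions of cells.

Since $B$ preserves the line $\mathfrak g_\theta$, the vector $\operatorname{Ad}(b\dot w)^{-1}e_\theta$ spans $\mathfrak g_{w^{-1}\theta}$ for every $b\in B$ and every representative $\dot w$ of $w$. So $X$ is the union of the cells $C_w$ with $w\in I$. As $X$ is closed,
$$I\text{ is an ideal, and }X=Z_I. \tag{1}$$
This observation is due to Tymoczko [T].

### Part (A)

**Proposition 1.** *Let $J\subseteq W$ be an ideal. The classes $\sigma_w$ with $w\notin J$ restrict to zero on $Z_J$. Those with $w\in J$ restrict to an $R$-basis of $\mathrm H_K^*(Z_J)$.*

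*Proof.* The weights of a cell $C_v$ are positive roots, so a one-parameter subgroup of $T$ contracts $C_v$ linearly to $x_v$. If the closed $T$-stable set $Y_w$ meets $C_v$, it therefore contains $x_v$, and so $v\ge w$. Hence $Y_w$ misses $Z_J$ when $w\notin J$. By (F2), this proves the first claim.

For the second claim, use induction on $|J|$, starting from $J=\varnothing$. Choose $w$ maximal in $J$, and put $Z=Z_J$ and $Z'=Z_{J\setminus\{w\}}$. Then $C_w=Z\setminus Z'$ is open in $Z$.

We have just seen that $Y_w$ misses $Z'$. Thus $Y_w\cap Z$ is a compact $T$-stable subset of $C_w$. All nonzero orbits in $C_w$ are unbounded, so $Y_w\cap Z=\{x_w\}$.

Therefore $\eta_w$ restricts to a class in $\mathrm H_K^*(Z,Z\setminus\{x_w\})$. By (F1) and (F2), its further restriction to $C_w$ is the Thom class. By (F3), it gives a free generator $\tau$ of $\mathrm H_K^*(Z,Z')$. The image of $\tau$ in $\mathrm H_K^*(Z)$ is $\sigma_w|_Z$.

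By induction, $\mathrm H_K^*(Z')$ has the basis $\sigma_v|_{Z'}$, $v\in J\setminus\{w\}$. These classes extend to $Z$, so the long exact sequence of the pair becomes
$$0\longrightarrow R\,\tau\longrightarrow \mathrm H_K^*(Z)\longrightarrow \mathrm H_K^*(Z')\longrightarrow0 .$$
Hence $\sigma_w|_Z$ and the $\sigma_v|_Z$, $v\in J\setminus\{w\}$, form a basis of $\mathrm H_K^*(Z)$. ∎

Apply the proposition to $J=W$ and to $J=I$. The $\sigma_w$ form a basis of $\mathrm H_K^*(G/B)$. Restriction to $X$ sends those indexed by $I$ to a basis and the others to zero. Since restriction is a map of graded $R$-algebras, (A) follows. ∎

### Part (B)

In a representation of $T$, the dimension of an orbit is the rank of the set of weights at which its points have nonzero coordinates. Distinct positive roots are not proportional. So the only fixed point of $C_w$ is $x_w$, and the one-dimensional orbits in $C_w$ are its punctured axes. By (F1) and (1), this gives the first two GKM conditions, with vertex set $I$.

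By Proposition 1, $\mathrm H^*(X)$ lies in even degrees. So does $\mathrm H^*(BT)$, and the spectral sequence collapses.

The same description shows that each one-dimensional orbit in $G/B$ lies in the cell of one of its two endpoints. If both endpoints lie in $X$, then so does that cell, and hence so does the orbit. The subgraph is therefore full. ∎

### Part (C)

From now on $G=SL_n$. For a permutation $w$, define the off-diagonal box
$$b(w)=(w^{-1}(1),\,w^{-1}(n)).$$
The root space $\mathfrak g_{w^{-1}\theta}$ is spanned by the matrix unit in position $b(w)$. Hence
$$w\in I\iff b(w)\in S. \tag{2}$$

By Proposition 1, the Poincaré polynomial is $\sum_{w\in I}q^{\ell(w)}$. Fix the position $j$ of $n$ in $w$. Deleting $n$ removes $n-j$ inversions. Since $j\le h(j)$, condition (2) says that in the shortened word the letter $1$ has a position $k\le h(j)-1$.

Deleting $1$ now removes $k-1$ further inversions and leaves an arbitrary arrangement of $n-2$ letters. So the permutations with $w(j)=n$ contribute $q^{n-j}[h(j)-1]_q\,[n-2]_q!$. Summing over $j$ gives (C). ∎

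### Part (D)

Order the boxes by
$$(k,l)\preceq(i,j)\iff k\le i\ \text{ and }\ l\ge j .$$

**Lemma 2.** *For every permutation $v$ and every off-diagonal box $d$,*
$$v\le w_d\iff b(v)\preceq d .$$

*Proof.* Let $d=(i,j)$. Call a $p$-subset of $[n]$ *admissible* if it contains $1$ when $p\ge i$ and omits $n$ when $p<j$. Then $b(v)\preceq d$ says exactly that every $v[p]$ is admissible. Any $p$-set below an admissible one is admissible. The greatest admissible $p$-set is obtained by taking $1$ if it is required and filling up with the largest permitted numbers, and this set is $w_d[p]$. So $v[p]$ is admissible if and only if $v[p]\le w_d[p]$. Now apply (F4). ∎

Taking $d=b(v)$, and then $v=w_c$, gives
$$v\le w_{b(v)},\qquad\qquad w_c\le w_d\iff c\preceq d. \tag{3}$$
In particular $w_d$ is the unique longest permutation with box $d$.

Let $D$ be the set of off-diagonal boxes of $S$. By (2) and (3), the maximal elements of $I$ are the $w_d$ with $d$ maximal in $D$. By (1) and (F1), their Schubert varieties are the distinct irreducible components of $X$. It remains to show that the maximal boxes of $D$ are the corners of $\bar S$.

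Since $h$ is weakly increasing, $S$ is an ideal. So the ideal generated by $D$ consists of $D$ and some diagonal boxes. The boxes covering $(j,j)$ are $(j+1,j)$ and $(j,j-1)$, where these exist, and both are off-diagonal. Thus $(j,j)$ lies below a box of $D$ if and only if one of them is in $S$, that is,
$$h(j)\ge j+1\quad\text{or}\quad h(j-1)\ge j .$$
This is exactly the condition for $(j,j)\in\bar S$. Hence $\bar S$ is the ideal generated by $D$, and the two sets have the same maximal elements.

Finally, a box $(i,j)$ of the ideal $\bar S$ is maximal if and only if neither $(i+1,j)$ nor $(i,j-1)$ is in $\bar S$. This says that $i=\bar h(j)>\bar h(j-1)$, which is the definition of a corner. This proves (D) and completes the proof of the theorem. ∎

**Remark.** The proofs of (A) and (B) use nothing about $X$ except (1), so they apply to every closed $B$-stable subvariety of $G/B$. The proof of (A) also works unchanged with integer coefficients.
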